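\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vecc}{vec}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathrm F}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\ro}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\risk}{\mathfrak R}
\newcommand{\bX}{\mathbf X}
\newcommand{\ttr}{\mathtt r}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
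\newtheorem{Ex}[Th]{Example}
\newtheorem{As}[Th]{Assumption}
\newtheorem{Conj}[Th]{Conjecture}

\title{Kronecker Structured Covariance Estimation\\ in the Operator Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation, in the operator norm, of a covariance matrix lying within distance $\eps$ of a sum of $K$ Kronecker products. If the factors have effective dimension $\rho$ and $K\geq2$, the available guarantees need about $\rho^2$ observations, as many as in the unstructured problem. We construct an estimate whose error from $n$ observations is of order $\sqrt{K\rho/n}+\sqrt K\eps$, and we prove that both terms are minimax optimal. The bounds match up to absolute constants when $K\log^2K\lesssim\rho$, and up to a factor $\sqrt{\log K}$ otherwise. Under the tensor PCA conjecture, no polynomial-time estimate improves polynomially on the worst-case rate of the sample covariance, even for $K=2$. On the other hand, a simple spectral method attains the rate $\sqrt{K\rho/n}$ once all the Kronecker components exceed the noise level.
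\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe independent copies $\bX_1,\dots,\bX_n$ of a centered random vector $\bX\in\R^d$ and wish to recover $\Sigma=\E\bX\bX^\top$. A natural loss is the operator norm, since it controls the eigenvalues, the principal subspaces and the variance of every linear statistic. For Gaussian data, the sample covariance $\widehat\Sigma=n^{-1}\sum_i\bX_i\bX_i^\top$ satisfies
\begin{equation}
\label{eq:kl}
\E\|\widehat\Sigma-\Sigma\|\asymp\sqrt{\frac{\|\Sigma\|\Tr(\Sigma)}n}+\frac{\Tr(\Sigma)}n
\end{equation}
\citep{koltchinskii17}. When each observation is an array with $d=pq$ entries, consistency may therefore take $n\gg pq$ samples. A common remedy is the model
\begin{equation}
\label{eq:model}
\Sigma=\Phi_1\otimes\Psi_1+\dots+\Phi_K\otimes\Psi_K
\end{equation}
with positive semidefinite $\Phi_j\in\R^{p\times p}$ and $\Psi_j\in\R^{q\times q}$.

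The theory for \eqref{eq:model} has been developed in the Frobenius norm \citep{tsiligkaridis13,masak20,puchkin24,patarusau25}. In particular, \citet{puchkin24} proved a dimension-free bound for penalized permuted least squares, which is of order $(p+q)\sqrt{K/n}$ for well-conditioned factors and unit scale. As a bound on the operator norm, this is no better than \eqref{eq:kl}. They asked whether the structure helps in the operator norm at all, and also raised the questions of misspecification and of products with more factors. The next example shows why a gain is plausible and where the difficulty lies.

\begin{Ex}
\label{ex:intro}
Let $\Sigma=I_{pq}+\beta\,xx^\top\otimes yy^\top$ with unit vectors $x,y$ and $\beta\in(0,1]$. The leading eigenvector is $x\otimes y$, so it suffices to inspect $\widehat\Sigma$ on product vectors. They form a set of dimension about $p+q$, on which the noise has order $\sqrt{(p+q)/n}$.

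This reasoning does not cover the model \eqref{eq:model}. Let $p=q$ be large. By Lemma \ref{lem:expander} below, a sum of $K$ Kronecker products can be within distance $O(K^{-1/2})$ of $vv^\top$, where $v=\vecc(I_p)/\sqrt p$. This vector is nearly orthogonal to every short sum of product vectors.
\end{Ex}

\step{Contribution.} We determine the minimax rate in the operator norm. Let $\|\Sigma\|\leq1$, let $\rho\leq p\vee q$ be the effective dimension of the factors, and let $\eps$ be the distance from $\Sigma$ to the model \eqref{eq:model}. For $K\log^2K\lesssim\rho$, the rate is
\[
\min\left\{\sqrt{\frac{K\rho}n}+\sqrt K\,\eps,\ \sqrt{\frac{(\rho\wedge p\wedge q)\rho}n},\ 1\right\},
\]
and for the remaining $K$ the same holds up to a factor $\sqrt{\log K}$. Thus about $K(p+q)$ observations replace $pq$. We also show that this gain is out of reach of efficient algorithms in the worst case, assuming the tensor PCA conjecture, and we identify the signal strength above which it can be realized in polynomial time.

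\step{Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\Fr$ for the Frobenius norm, and $\langle A,B\rangle=\Tr(A^\top B)$. The sum of the $h$ largest singular values of $A$ is $\|A\|_{(h)}$, and $\ttr(A)=\Tr(A)/\|A\|$. The map $\vecc$ stacks columns, so that $(A\otimes B)\vecc(C)=\vecc(BCA^\top)$. The Schmidt rank of $u\in\R^{pq}$ is the least number of terms in a representation $u=\sum_ix_i\otimes y_i$. The partial traces are the linear maps with $\Tr_1(A\otimes B)=\Tr(A)B$ and $\Tr_2(A\otimes B)=\Tr(B)A$. The signs $\lesssim$ and $\asymp$ hide absolute constants. Throughout,
\[
\Xi=\widehat\Sigma-\Sigma,\qquad\|W\|_\Sigma=\|\Sigma^{1/2}W\Sigma^{1/2}\|_\Fr,\qquad\psi(y)=\sqrt y+y.
\]

\step{Paper structure.} Section \ref{sec:main} states the results and relates them to earlier work. Section \ref{sec:upper} proves the main upper bound, and Section \ref{sec:noise} proves the deviation inequality behind it. The remaining theorems are proved in the appendices.

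\section{Main results}
\label{sec:main}

We begin with the rearrangement of \citet{vanloan93}, which we need for rectangular factors as well.

\begin{Def}
For fixed sizes of $A$ and $B$, let $\ro$ be the linear map with $\ro(A\otimes B)=\vecc(A)\vecc(B)^\top$. The Kronecker rank of $M$ is the rank of $\ro(M)$. We denote by $\cS_K$ the set of symmetric $pq\times pq$ matrices of Kronecker rank at most $K$.
\end{Def}

The map $\ro$ permutes entries, so it preserves $\langle\cdot,\cdot\rangle$. The Kronecker rank equals the least number of Kronecker products summing to $M$. The set $\cS_K$ is closed and contains all matrices \eqref{eq:model}. Our condition on the distribution is that of \citet{puchkin24}, written so that $\Sigma$ may be singular.

\begin{As}
\label{as}
For some $\omega>0$ and every $W\in\R^{d\times d}$ with $\|W\|_\Sigma\leq1/\omega$,
\[
\log\E\exp\left\{\bX^\top W\bX-\Tr(W\Sigma)\right\}\leq\omega^2\|W\|_\Sigma^2.
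\]
\end{As}

It follows from the Hanson--Wright inequality for the standardized vector, and Gaussian vectors satisfy it with $\omega=4$. Similarly to \citet{patarusau25}, we measure dimension through partial traces.

\begin{Def}
A pair $(\sigma,\rho)$ with $\sigma>0$ and $\rho\geq1$ is admissible for $\Sigma$ if
\[
\|\Sigma\|\leq\sigma,\qquad\|\Tr_1(\Sigma)\|\vee\|\Tr_2(\Sigma)\|\leq\sigma\rho,\qquad\Tr(\Sigma)\leq\sigma\rho^2.
\]
\end{Def}

The pair $(\|\Sigma\|,p\vee q)$ is always admissible. In the model \eqref{eq:model}, so is the dimension-free pair
\begin{equation}
\label{eq:pair}
\sigma=\sum_{j=1}^K\|\Phi_j\|\|\Psi_j\|,\qquad\rho=\max_{1\leq j\leq K}\big(\ttr(\Phi_j)\vee\ttr(\Psi_j)\big).
\end{equation}

Our estimate is the projection of $\widehat\Sigma$ onto $\cS_K$ in a specially designed norm. This norm dominates the operator norm on matrices of small Kronecker rank, yet it is much smaller on the noise. For an integer $s\geq1$, let
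\[
\cU_s=\left\{U_1\otimes U_2:\ U_1\in\R^{p\times s},\ U_2\in\R^{q\times s},\ \|U_1\|\leq1,\ \|U_2\|\leq1\right\}.
\]
If $U\in\cU_s$ and $V\in\cU_t$, we rearrange $U^\top MV$ with respect to two factors of size $s\times t$, so $\ro(U^\top MV)$ is a square matrix of size $st$. Put $k_0=\lceil\log_2K\rceil$. For $0\leq k,l\leq\log_2(p\wedge q)$, define
\[
\Gamma_{kl}(M)=2^{-(k+l)/2}\sup_{U\in\cU_{2^k},\,V\in\cU_{2^l}}\big\|\ro(U^\top MV)\big\|_{(2K)}\quad\text{if }k\vee l>k_0,
\]
and $\Gamma_{kl}(M)=0$ otherwise. Let $\Gamma(M)$ be the matrix with these entries. Let $\gamma(M)$ be the supremum of $u^\top Mv$ over unit vectors $u,v$ of Schmidt rank at most $4K$. We set
\begin{equation}
\label{eq:estimate}
\tn M=\gamma(M)+2\|\Gamma(M)\|,\qquad\widetilde\Sigma\in\argmin_{S\in\cS_K}\tn{\widehat\Sigma-S}.
\end{equation}
The functional $\tn\cdot$ is a norm, because $\gamma$ is a norm, each $\Gamma_{kl}$ is a seminorm, and the operator norm is monotone on matrices with nonnegative entries. Hence the minimum is attained. The estimate has no tuning parameter other than $K$.

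\begin{Th}
\label{th:upper}
Let Assumption \ref{as} hold, let $(\sigma,\rho)$ be admissible for $\Sigma$, and let $K\rho\leq n$. Then, with probability at least $1-e^{-\rho}$,
\[
\|\widetilde\Sigma-\Sigma\|\leq37\sqrt K\inf_{S\in\cS_K}\|\Sigma-S\|+C\omega\sigma\Lambda\sqrt{\frac{K\rho}n},
\qquad\text{where }\ \Lambda^2=1+\sqrt{1\wedge\frac K\rho}\,\log K
\]
and $C$ is an absolute constant.
\end{Th}

\begin{Rem}
We have $\Lambda\leq\sqrt2$ whenever $K\log^2K\leq\rho$, and $\Lambda^2\leq1+\log K$ always. Increasing $\rho$ preserves admissibility, so confidence $1-\delta$ is obtained by using $\rho\vee\log(1/\delta)$ in place of $\rho$. Setting the negative eigenvalues of $\widetilde\Sigma$ to zero at most doubles the error.
\end{Rem}

Both terms of the bound are necessary, even for Gaussian data and positive semidefinite factors. Let $\cC(K,\rho,\eps)$ consist of the covariance matrices for which $(1,\rho)$ is admissible and which lie within operator-norm distance $\eps$ of a matrix of the form \eqref{eq:model}. Let $\risk$ be the infimum of all $r$ for which some estimate $\Sigma^\circ$, based on $n$ samples from $\N(0,\Sigma)$, satisfies $\p(\|\Sigma^\circ-\Sigma\|>r)\leq1/5$ for every $\Sigma\in\cC(K,\rho,\eps)$.

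\begin{Th}
\label{th:minimax}
Let $K,n\geq1$ and $2\leq\rho\leq p\vee q$ be integers, let $\eps\geq0$, and put $m=\rho\wedge p\wedge q$. Then
\[
\varphi\lesssim\risk\lesssim\Lambda\varphi,\qquad\text{where}\quad\varphi=\min\left\{\sqrt{\frac{K\rho}n}+\sqrt K\,\eps,\ \sqrt{\frac{m\rho}n},\ 1\right\}.
\]
If $K\geq m$, the factor $\Lambda$ can be omitted.
\end{Th}

The proof is in Appendix \ref{app:minimax}. For $\rho=p\vee q$ and $\eps=0$, the class consists of all matrices \eqref{eq:model} with $\|\Sigma\|\leq1$, and
\[
\varphi\asymp1\wedge\sqrt{\frac{(K\wedge p\wedge q)(p+q)}n}.
\]
So the structure stops helping at $K\asymp p\wedge q$, although Kronecker ranks go up to order $(p\wedge q)^2$. The theorem also rules out an oracle inequality with an absolute constant in front of the approximation error and the same stochastic term.

To our knowledge, Theorem \ref{th:upper} is the first operator-norm bound for the general model \eqref{eq:model} that improves on the sample covariance. With the parameters \eqref{eq:pair}, the bound \eqref{eq:kl} gives $\sigma\rho/\sqrt n$, and the Frobenius bound of \citet{puchkin24} gives $\omega\sigma\rho\sqrt{K/n}$. Both need $n\gtrsim\rho^2$. Sharper operator-norm results concern special cases. For $K=1$, the factors can be estimated separately \citep{leng18}, and maximum likelihood is well understood \citep{franks21,he26}. \citet{ouyang23} study the identity plus completely orthogonal product spikes, as in the first half of Example \ref{ex:intro}. They estimate the spikes at rate $\sqrt{p/n}$ by optimizing over product vectors. In numerical analysis, \citet{dressler22} observed that the best Kronecker approximation in the Frobenius norm can be poor in the operator norm.

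The problem \eqref{eq:estimate} is not convex, and we do not know how to solve it efficiently. This appears to be unavoidable. We use the standard hardness conjecture for the model of \citet{richard14}. It is supported by sum-of-squares and low-degree lower bounds \citep{hopkins17,kunisky19}; see also \citet{brennan20}. Algorithms may use real arithmetic and draw Gaussian variables.

\begin{Conj}[tensor PCA]
\label{conj}
Fix $k\geq3$ and $\xi>0$. Let $Z\in(\R^N)^{\otimes k}$ have independent $\N(0,1)$ entries, and let $z$ be an independent uniform unit vector in $\R^N$. No randomized polynomial-time test distinguishes $Z$ from $N^{k/4-\xi}z^{\otimes k}+Z$ with error probabilities summing to at most $1/2$ for all large $N$.
\end{Conj}

\begin{Th}
\label{th:hard}
Assume Conjecture \ref{conj}. Fix integers $a\geq2$, $b\geq1$ and a number $\xi\in(0,1)$. Put $d=N^a$, $n=N^b$, and
\[
\Sigma_z=\tfrac12\big(I_d+\beta(zz^\top)^{\otimes a}\big),\qquad\beta=1\wedge N^{-\xi}\sqrt{d/n}.
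\]
No randomized polynomial-time estimate $\Sigma^\circ$, based on $n$ samples from $\N(0,\Sigma_z)$, satisfies $\p(\|\Sigma^\circ-\Sigma_z\|\leq\beta/8)\geq4/5$ for all unit $z\in\R^N$ and all large $N$.
\end{Th}

The proof is in Appendix \ref{app:hard}. Whenever $p$ and $q$ are powers of $N$ with $pq=d$, the matrix $\Sigma_z$ has the form \eqref{eq:model} with $K=2$. Thus the exponent in the rate $\sqrt{pq/n}$ of the sample covariance is optimal among efficient estimates, including penalized permuted least squares. For instance, if $p=q$ and $n=p^{3/2}$, the minimax risk tends to zero, but no efficient estimate is uniformly consistent.

The hard matrices have one Kronecker component below the noise level. If there is no such component, a fast method is available. Let $n$ be even, and let $\widehat\Sigma'$ and $\widehat\Sigma''$ be the sample covariances of the two halves of the data. Let the columns of $\widehat P$ and $\widehat Q$ be the $K$ leading left and right singular vectors of $\ro(\widehat\Sigma')$. With $Y=\ro(\widehat\Sigma'')$, define
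\begin{equation}
\label{eq:fast}
\check\Sigma=\ro^{-1}\left(Y\widehat Q\,(\widehat P^\top Y\widehat Q)^{-1}\widehat P^\top Y\right),
\end{equation}
and put $\check\Sigma=0$ if the inverse does not exist. The formula is the skeleton, or generalized Nystr\"om, approximation from numerical linear algebra \citep{goreinov97,nakatsukasa20}.

\begin{Th}
\label{th:fast}
Let Assumption \ref{as} hold and let $(\sigma,\rho)$ be admissible. Suppose that $\Sigma$ has Kronecker rank $K\leq\rho$, that $K\rho\leq n$, and that the $K$-th singular value $\varkappa$ of $\ro(\Sigma)$ satisfies $\varkappa\geq C_0\omega\sigma\psi(\rho^2/n)$ for a large enough absolute constant $C_0$. Then, with probability at least $1-e^{-\rho}$,
\[
\|\check\Sigma-\Sigma\|\lesssim\omega\sigma\sqrt{K\rho/n}.
\]
\end{Th}

The proof is in Appendix \ref{app:fast}. For Gaussian data with $\sigma=1$, $p=q=\rho$ and $n\geq p^2$, the condition reads $\varkappa\gtrsim p/\sqrt n$. The matrices of Theorem \ref{th:hard} then have $\varkappa\asymp\beta=N^{-\xi}p/\sqrt n$, and $\beta\gg\sqrt{p/n}$ for $\xi<1/2$. So, under Conjecture \ref{conj}, the condition cannot be relaxed by a polynomial factor.

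Finally, let $d=p_1\cdots p_\ell$. Let $\mathcal T_K$ be the set of matrices that lie in $E_1\otimes\dots\otimes E_\ell$ for some subspaces $E_i\subseteq\R^{p_i\times p_i}$ of dimension at most $K$. This closed set contains all sums of $K$ Kronecker products of $\ell$ factors. For suitable $K$ it also contains the tensor train model of \citet{patarusau25}. Let $\|M\|_\otimes$ be the supremum of $(x_1\otimes\dots\otimes x_\ell)^\top M(y_1\otimes\dots\otimes y_\ell)$ over unit vectors $x_i,y_i$, and let $\Tr_A$ be the partial trace over a set $A$ of modes.

\begin{Th}
\label{th:higher}
Let Assumption \ref{as} hold, let $\Sigma\in\mathcal T_K$, and suppose that $\|\Tr_A(\Sigma)\|\leq\sigma\rho^{|A|}$ for all $A\subseteq\{1,\dots,\ell\}$, where $1\leq\rho\leq n$. Let $\overline\Sigma$ minimize $\|\widehat\Sigma-S\|_\otimes$ over $S\in\mathcal T_K$. Then, with probability at least $1-e^{-\rho}$,
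\[
\|\overline\Sigma-\Sigma\|\leq C_\ell K^{\ell-1}\omega\sigma\sqrt{\rho/n},
\]
where $C_\ell$ depends only on $\ell$.
\end{Th}

The proof is in Appendix \ref{app:higher}. For fixed $K\geq2$ and $\ell$ modes of size $p$, about $p$ observations suffice. By Theorem \ref{th:hard}, efficient estimates need $p^{\ell-o(1)}$ under Conjecture \ref{conj}.

\section{Proof of Theorem \ref{th:upper}}
\label{sec:upper}

The proof rests on two deterministic properties of the norm \eqref{eq:estimate} and one deviation bound.

\begin{Lem}
\label{lem:norm}
(a) If $M$ has Kronecker rank at most $2K$, then $\|M\|\leq\tn M$.
(b) Every $M$ satisfies $\tn M\leq18\sqrt K\|M\|$.
\end{Lem}

\begin{proof}
(a) Let $u$ be a unit vector. By the singular value decomposition, $u=\sum_i\lambda_ix_i\otimes y_i$ with orthonormal systems $(x_i)$, $(y_i)$ and $\lambda_1\geq\lambda_2\geq\dots\geq0$. We set $\lambda_i=0$ for $i>p\wedge q$. Let $u_k$ be the part of this sum with $2^k\leq i<2^{k+1}$, and let $a_k=2^{k/2}\lambda_{2^k}$. Since $a_k^2\leq2\sum_{2^{k-1}<i\leq2^k}\lambda_i^2$, we have $\sum_ka_k^2\leq2$. Moreover,
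\[
u_k=a_k2^{-k/2}\,U^{(k)}\vecc(I_{2^k})\quad\text{for some }U^{(k)}\in\cU_{2^k}.
\]
Indeed, if $u_k\neq0$, the two factors of $U^{(k)}$ can be taken with columns $(\lambda_i/\lambda_{2^k})x_i$ and $y_i$, padded by zeros if necessary. Decompose a second unit vector $v$ in the same way, obtaining $v_l$, $b_l$ and $V^{(l)}$.

For $A,B\in\R^{s\times t}$, we have
\[
\vecc(I_s)^\top(A\otimes B)\vecc(I_t)=\langle A,B\rangle=\Tr\ro(A\otimes B).
\]
By linearity,
\[
u_k^\top Mv_l=a_kb_l\,2^{-(k+l)/2}\Tr\ro\big(U^{(k)\top}MV^{(l)}\big).
\]
Multiplication by Kronecker products does not increase the Kronecker rank. So the matrix under the trace has rank at most $2K$, and its trace is at most the sum of its $2K$ largest singular values. This gives $u_k^\top Mv_l\leq a_kb_l\Gamma_{kl}(M)$ when $k\vee l>k_0$. The vectors $\sum_{k\leq k_0}u_k$ and $\sum_{l\leq k_0}v_l$ have norm at most one and Schmidt rank less than $2^{k_0+1}\leq4K$. Therefore
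\[
u^\top Mv\leq\gamma(M)+\sum_{k,l}a_kb_l\Gamma_{kl}(M)\leq\gamma(M)+2\|\Gamma(M)\|.
\]

(b) For $U\in\cU_s$ and $V\in\cU_t$, the matrix $U^\top MV$ has size $s^2\times t^2$ and norm at most $\|M\|$. Hence
\[
\|\ro(U^\top MV)\|_{(2K)}\leq\sqrt{2K}\,\|U^\top MV\|_\Fr\leq\sqrt{2K}\,(s\wedge t)\|M\|,
\]
that is, $\Gamma_{kl}(M)\leq\sqrt{2K}\,2^{-|k-l|/2}\|M\|$. The symmetric matrix $(2^{-|k-l|/2})$ has row sums below $6$, so its norm is below $6$. Since $\gamma(M)\leq\|M\|$, we get $\tn M\leq(1+12\sqrt{2K})\|M\|\leq18\sqrt K\|M\|$.
\end{proof}

\begin{Lem}
\label{lem:noise}
Under the conditions of Theorem \ref{th:upper}, we have $\tn\Xi\lesssim\omega\sigma\Lambda\sqrt{K\rho/n}$ with probability at least $1-e^{-\rho}$.
\end{Lem}

We prove Lemma \ref{lem:noise} in the next section. Now take any $S\in\cS_K$. The difference $\widetilde\Sigma-S$ has Kronecker rank at most $2K$. By Lemma \ref{lem:norm} and the definition of $\widetilde\Sigma$,
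\[
\|\widetilde\Sigma-S\|\leq\tn{\widetilde\Sigma-S}\leq2\tn{\widehat\Sigma-S}\leq2\tn\Xi+36\sqrt K\|\Sigma-S\|.
\]
It remains to add $\|\Sigma-S\|$, take the infimum over $S$, and apply Lemma \ref{lem:noise}. \qed

\section{Proof of Lemma \ref{lem:noise}}
\label{sec:noise}

We first derive a deviation bound for multilinear families of test matrices. We then apply it at each pair of scales and sum the results.

\step{Step 1: a variational inequality.} We use the PAC-Bayesian inequality \citep[Proposition 2.1]{catoni17}. For a measurable function $f$, a probability measure $\mu$ and $x>0$, with probability at least $1-e^{-x}$, all probability measures $\pi\ll\mu$ satisfy
\begin{equation}
\label{eq:pac}
\E_{\theta\sim\pi}\frac1n\sum_{i=1}^nf(\bX_i,\theta)\leq\E_{\theta\sim\pi}\log\E_\bX e^{f(\bX,\theta)}+\frac{\KL(\pi,\mu)+x}n.
\end{equation}
The next lemma abstracts the truncated Gaussian posteriors of \citet{zhivotovskiy24} and \citet{puchkin24}.

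\begin{Lem}
\label{lem:pac}
Let Assumption \ref{as} hold. Let $W$ be a multilinear map from a product $\mathcal H$ of $r$ Euclidean spaces to $\R^{d\times d}$, and let $g=(g_1,\dots,g_r)$ be standard Gaussian in $\mathcal H$. Suppose that $\Theta\subseteq\mathcal H$ and $\alpha,\kappa,B>0$ satisfy
\[
\alpha\|\theta\|^2\leq\kappa\quad\text{and}\quad\E\|W(\theta+g/\sqrt\alpha)\|_\Sigma^2\leq B^2\qquad\text{for all }\theta\in\Theta.
\]
Then, for $x\geq1$, with probability at least $1-e^{-x}$,
\[
\sup_{\theta\in\Theta}\langle\Xi,W(\theta)\rangle\lesssim2^{r/2}\omega B\,\psi\Big(\frac{\kappa+x}n\Big).
\]
\end{Lem}

\begin{proof}
Put $B_1^2=2^{r+1}B^2$. Let $\Omega_\theta$ be the event that $\|W(\theta+g'/\sqrt\alpha)\|_\Sigma\leq B_1$ for all $2^r$ vectors $g'=(\pm g_1,\dots,\pm g_r)$. Markov's inequality and a union bound give $\p(\Omega_\theta)\geq1/2$. Let $\mu$ be the law of $g/\sqrt\alpha$, and let $\pi_\theta$ be the law of $\theta+g/\sqrt\alpha$ given $\Omega_\theta$. The conditional law of $g$ is invariant under changing the sign of any $g_i$. Hence, by multilinearity, the mean of $W$ under $\pi_\theta$ is $W(\theta)$. The same symmetry gives
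\[
\KL(\pi_\theta,\mu)=\log\frac1{\p(\Omega_\theta)}+\frac{\alpha\|\theta\|^2}2\leq\log2+\frac\kappa2.
\]
Put $y=(\kappa+x)/n$ and $\nu=(1\wedge\sqrt y)/(\omega B_1)$. Let $f(\bX,\theta')=\nu\langle\bX\bX^\top-\Sigma,W(\theta')\rangle$ if $\|W(\theta')\|_\Sigma\leq B_1$, and $f=0$ otherwise. The first case holds almost surely under every $\pi_\theta$. By \eqref{eq:pac} and Assumption \ref{as}, simultaneously for all $\theta\in\Theta$,
\[
\langle\Xi,W(\theta)\rangle\leq\nu\omega^2B_1^2+2y/\nu\leq3\omega B_1\psi(y).\qedhere
\]
\end{proof}

\step{Step 2: a bound for compressions.} The following lemma shows that a supremum over $\cU_s$ costs $\rho s$, whatever $p$ and $q$ are.

\begin{Lem}
\label{lem:block}
Let Assumption \ref{as} hold and let $(\sigma,\rho)$ be admissible. Let $T(y,z)\in\R^{s^2\times t^2}$ be bilinear on two normed spaces of dimension at most $D$, with $\|T(y,z)\|_\Fr\leq1$ on their unit balls. For $x\geq1$, with probability at least $1-e^{-x}$,
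\[
\sup_{U\in\cU_s,\,V\in\cU_t}\ \sup_{y,z}\ \langle U^\top\Xi V,T(y,z)\rangle\lesssim\omega\sigma\,\psi\Big(\frac{\rho(s+t)+D+x}n\Big),
\]
where $y$ and $z$ range over the unit balls.
\end{Lem}

\begin{proof}
First fix $T$ with $\|T\|_\Fr\leq1$. We apply Lemma \ref{lem:pac} to
\[
W(U_1,U_2,V_1,V_2)=(U_1\otimes U_2)T(V_1\otimes V_2)^\top
\]
with $\alpha=\rho$ and $\kappa=2\rho(s+t)$. Let $\widetilde U=\widetilde U_1\otimes\widetilde U_2$ and $\widetilde V$ denote the perturbed matrices. Since $\E\widetilde U_i^\top A\widetilde U_i=U_i^\top AU_i+\rho^{-1}\Tr(A)I_s$, linearity in $\Sigma$ yields
\[
\E\widetilde U^\top\Sigma\widetilde U=U^\top\Sigma U+\frac{I_s\otimes U_2^\top\Tr_1(\Sigma)U_2}\rho+\frac{U_1^\top\Tr_2(\Sigma)U_1\otimes I_s}\rho+\frac{\Tr(\Sigma)}{\rho^2}I_{s^2}\preceq4\sigma I_{s^2}.
\]
The same holds for $\widetilde V$. By independence,
\[
\E\|\widetilde UT\widetilde V^\top\|_\Sigma^2=\Tr\big(T^\top\,\E[\widetilde U^\top\Sigma\widetilde U]\,T\,\E[\widetilde V^\top\Sigma\widetilde V]\big)\leq16\sigma^2.
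\]
This proves the bound for one $T$. Now take a union bound over $1/4$-nets of the two unit balls, each of size at most $9^D$. The supremum over $U$ and $V$ is a seminorm in $y$ and in $z$ separately. So its maximum over the balls is at most twice its maximum over the nets.
\end{proof}

\step{Step 3: vectors of small Schmidt rank.} From now on, $\Delta=\sqrt{K\rho/n}\leq1$. A unit vector of Schmidt rank at most $4K$ has the form $U\vecc(\diag y)$ with $U\in\cU_{4K}$ and $\|y\|\leq1$. Apply Lemma \ref{lem:block} with $s=t=D=4K$, $x=\rho+2$, and $T(y,z)=\vecc(\diag y)\vecc(\diag z)^\top$. This gives
\begin{equation}
\label{eq:low}
\gamma(\Xi)\lesssim\omega\sigma\Delta.
\end{equation}

\step{Step 4: a bound through the largest singular value.} Since $\Xi$ is symmetric, so is $\Gamma(\Xi)$. It is therefore enough to consider $k\leq l=k_0+j$ with $j\geq1$. Write $s=2^k$ and $t=2^l$, so that $K2^j\leq t\leq K2^{j+1}$. For $U\in\cU_s$ and $V\in\cU_t$,
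\[
\|\ro(U^\top\Xi V)\|=\sup_{A,B}\big\langle\Xi,(U_1AV_1^\top)\otimes(U_2BV_2^\top)\big\rangle,
\]
where $A,B\in\R^{s\times t}$ have unit Frobenius norm. Both factors have rank at most $s$ and Frobenius norm at most one. By their singular value decompositions, their Kronecker product equals $U'(\diag y\otimes\diag z)V'^\top$ with $U',V'\in\cU_s$ and $\|y\|,\|z\|\leq1$. Note that $t$ has disappeared. For each $k$, apply Lemma \ref{lem:block} with both sizes and $D$ equal to $s$, and with $x=\rho+2+k\lesssim\rho s$. As $\|\cdot\|_{(2K)}\leq2K\|\cdot\|$, we obtain
\begin{equation}
\label{eq:first}
\Gamma_{kl}(\Xi)\lesssim\frac{\omega\sigma K}{\sqrt{st}}\,\psi\Big(\frac{\rho s}n\Big)\leq\omega\sigma\Delta\left(2^{-j/2}+2^{-(l-k)/2}\right).
\end{equation}

\step{Step 5: a bound through groups of singular values.} Summing \eqref{eq:first} over $k\leq k_0$ would always lose a factor $\sqrt{\log K}$. To avoid this, we use the fact that different singular vectors share the same $U$ and $V$. Suppose that $K\leq\rho$ and $k\leq k_0<l$, and put $h=2K\wedge\lceil\rho/s\rceil$. For any square matrix $Z$ of size $st$,
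\[
\|Z\|_{(2K)}\leq\frac{2K}h\|Z\|_{(h)}=\frac{2K}h\sup\left\{\langle Z,PQ^\top\rangle:\ P,Q\in\R^{st\times h},\ \|P\|,\|Q\|\leq1\right\}.
\]
Apply Lemma \ref{lem:block} to $T(P,Q)=h^{-1/2}\ro^{-1}(PQ^\top)$ with $x=\rho+2+k+l\lesssim\rho t$. Since $s\leq2K\leq2\rho$, we have $D=hst\leq(\rho+s)t\leq3\rho t$. Also, $\psi(\rho t/n)\lesssim2^{j/2}\sqrt{\rho t/n}$, because $\rho t/n\leq2^{j+1}$. Using $hs\geq(2Ks)\wedge\rho$, we get
\begin{equation}
\label{eq:second}
\Gamma_{kl}(\Xi)\lesssim\frac{\omega\sigma K}{\sqrt{hst}}\,\psi\Big(\frac{\rho t}n\Big)\lesssim\omega\sigma\Delta\,2^{j/2}\sqrt{\frac K{hs}}\leq\omega\sigma\Delta\,2^{j/2}\sqrt{2^{-k}+\frac K\rho}.
\end{equation}

\step{Step 6: final bound.} The events used in Steps 3--5 fail with total probability at most
\[
e^{-\rho-2}\Big(1+\sum_{k\geq0}e^{-k}+\sum_{k,l\geq0}e^{-k-l}\Big)\leq e^{-\rho}.
\]
Put $y_k=2^{-k}+(1\wedge K/\rho)$. By \eqref{eq:first} and \eqref{eq:second}, for $k\leq l=k_0+j$,
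\[
\Gamma_{kl}(\Xi)\lesssim\omega\sigma\Delta\left(2^{-(l-k)/2}+c_{kj}\right),\qquad
c_{kj}^2=\begin{cases}2^{-j}\wedge2^jy_k,&k\leq k_0,\\2^{-j},&k_0<k\leq l.\end{cases}
\]
If $K>\rho$, then $y_k\geq1$ and \eqref{eq:first} alone gives this inequality. The matrix $(2^{-|l-k|/2})$ has norm below $6$. We bound the other part by its Frobenius norm. Splitting the sum at $2^j=y^{-1/2}$ shows that $\sum_j(2^{-j}\wedge2^jy)\lesssim\sqrt y$. Therefore
\[
\sum_{k,j}c_{kj}^2\lesssim\sum_{j\geq1}j2^{-j}+\sum_{k=0}^{k_0}\sqrt{y_k}\lesssim\Lambda^2.
\]
Thus $\|\Gamma(\Xi)\|\lesssim\omega\sigma\Lambda\Delta$. Together with \eqref{eq:low}, this proves the lemma. \qed

\section{Conclusion and open problems}

Kronecker structure reduces the sample size needed for operator-norm estimation from $\rho^2$ to about $K\rho$. This answers the question of \citet{puchkin24}. The gain comes with an unavoidable factor $\sqrt K$ on the approximation error. Under the tensor PCA conjecture, efficient algorithms cannot realize it without a further condition, such as the lower bound on the components in Theorem \ref{th:fast}.

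Some questions remain. Our upper and lower bounds differ by the factor $\Lambda$ in the range $\rho/\log^2\rho\ll K\ll m$, and we do not know which one is sharp there. We have not optimized the dependence on $K$ in Theorem \ref{th:higher}. It would also be useful to have a version of Theorem \ref{th:fast} for misspecified models.

\appendix

\section{Proof of Theorem \ref{th:minimax}}
\label{app:minimax}

\step{Step 1: the upper bound.} The zero estimate has error at most $1$. On the class, $\Tr(\Sigma)\leq m\rho$: the trace is at most $\rho^2$, and it equals the trace of either partial trace. If $m\rho\leq n$, then \eqref{eq:kl} and Markov's inequality give $\risk\lesssim\sqrt{m\rho/n}$. These two bounds settle the case $K\geq m$. If $K\rho\leq n$, Theorem \ref{th:upper} gives $\risk\lesssim\Lambda\sqrt{K\rho/n}+\sqrt K\eps$, since $e^{-\rho}<1/5$. If $K\rho>n$, the first term in $\varphi$ exceeds $1$.

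\step{Step 2: reduction to packing.} By symmetry, assume $p\leq q$. We work in $\R^m\otimes\R^\rho$ and pad the factors with zeros. The pair $(1,\rho)$ is admissible for every $\Sigma$ with $0\preceq\Sigma\preceq I_{m\rho}$.

Let $\Pi$ be an orthogonal projector in this space. Let $\cM$ be a finite family of symmetric matrices supported on its range, such that
\begin{equation}
\label{eq:packing}
|\cM|\geq4,\qquad\|M\|_\Fr\leq2,\qquad\|M-M'\|\geq1/10\quad\text{for distinct }M,M'\in\cM.
\end{equation}
Let $0<\beta\leq\frac14\wedge\sqrt{\log|\cM|/(8n)}$, and suppose that all the matrices $\Sigma_M=(\Pi+\beta M)/2$ belong to the class. We claim that $\risk\geq\beta/40$.

Since $x-\log(1+x)\leq x^2$ for $|x|\leq1/2$, the Kullback--Leibler divergence of $\N(0,\Sigma_M)^{\otimes n}$ from $\N(0,\Pi/2)^{\otimes n}$ is at most $2n\beta^2\leq\frac14\log|\cM|$. By Fano's inequality, any rule for identifying a uniformly chosen $M$ errs with probability at least $1-\frac14-\log2/\log|\cM|\geq\frac14$. An estimate with error below $\beta/40$ identifies $M$, and the claim follows.

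\step{Step 3: the stochastic term.} We show that
\begin{equation}
\label{eq:lower1}
\risk\gtrsim1\wedge\sqrt{(K\wedge m)\rho/n}.
\end{equation}
The idea is that the covariances between one entry of the array and the other entries can form a matrix of rank proportional to $K$. Put $J=\lfloor(K-1)/3\rfloor\wedge(m-1)$, and suppose first that $J\geq1$. Let $e_0,\dots,e_{m-1}$ be the standard basis of $\R^m$ and let $f$ be the first basis vector of $\R^\rho$. For vectors $w_1,\dots,w_J$ orthogonal to $f$ and of norm at most one, define
\[
M(w)=J^{-1/2}\sum_{j=1}^J(e_0e_j^\top+e_je_0^\top)\otimes(fw_j^\top+w_jf^\top).
\]
With $x_j^\pm=J^{-1/2}e_0\pm e_j$ and $y_j^\pm=f\pm\beta w_j$, direct expansion gives
\begin{align*}
I_{m\rho}+\beta M(w)&=\frac12\sum_{j=1}^J\sum_\pm x_j^\pm(x_j^\pm)^\top\otimes y_j^\pm(y_j^\pm)^\top+\Big(\sum_{j>J}e_je_j^\top\Big)\otimes I_\rho\\
&\quad+\sum_{j=1}^J\big(J^{-1}e_0e_0^\top+e_je_j^\top\big)\otimes\big(I_\rho-ff^\top-\beta^2w_jw_j^\top\big).
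\end{align*}
For $\beta\leq1$, this is a sum of $3J+1\leq K$ products of positive semidefinite factors. Furthermore,
\[
\|M(w)\|_\Fr^2=\frac4J\sum_j\|w_j\|^2\leq4,\qquad
\big\|(M(w)-M(w'))(e_0\otimes f)\big\|^2=\frac1J\sum_j\|w_j-w_j'\|^2.
\]
Let $D=J(\rho-1)$, and let the $D$ free coordinates of $w$ be $\zeta/\sqrt{\rho-1}$ with $\zeta\in[-1,1]^D$. The last expression then equals $\|\zeta-\zeta'\|^2/D$. A ball of radius $\sqrt D/10$ in $\R^D$ has volume at most $(2\pi e/100)^{D/2}\leq2^{-D}$. So a maximal $(\sqrt D/10)$-separated subset of the cube has at least $4^D$ points. It gives a family satisfying \eqref{eq:packing}. As $D\gtrsim(K\wedge m)\rho$, Step 2 with $\Pi=I_{m\rho}$ proves \eqref{eq:lower1}.

If $J=0$, then $K\wedge m\leq3$. The same argument applies with $\Pi=e_0e_0^\top\otimes I_\rho$, $M(w)=e_0e_0^\top\otimes(fw^\top+wf^\top)$ and $D=\rho-1$. Each $\Sigma_M$ is then a single Kronecker product.

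\step{Step 4: approximating a spike of full Schmidt rank.} We need a real symmetric version of the quantum expander bound. The proof follows the moment comparison of \citet{haagerup99} and \citet{pisier14}.

\begin{Lem}
\label{lem:expander}
Let $m\geq2$, $1\leq J\leq m$ and $v=\vecc(I_m)/\sqrt m$. There are symmetric $A_1,\dots,A_J\in\R^{m\times m}$ with $\|A_j\|\leq6$ and $\big\|J^{-1}\sum_jA_j\otimes A_j-vv^\top\big\|\lesssim J^{-1/2}$.
\end{Lem}

\begin{proof}
Let $G$ be a centered symmetric Gaussian matrix with $\E G_{ab}G_{cd}=(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/m$, and let $G_j,G_j'$ be independent copies. Then $\E\,G\otimes G-vv^\top$ is a permutation matrix divided by $m$. Also $\p(\|G\|>2+x)\leq2e^{-mx^2/4}$ \citep[Theorem II.11]{davidson01}.

The matrices $H_j^\pm=(G_j\pm G_j')/\sqrt2$ are again independent copies of $G$, and $G_j\otimes G_j-G_j'\otimes G_j'=H_j^+\otimes H_j^-+H_j^-\otimes H_j^+$. By Jensen's inequality,
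\[
\E\Big\|\sum_j(G_j\otimes G_j-\E\,G\otimes G)\Big\|\leq2\,\E\Big\|\sum_jG_j\otimes G_j'\Big\|.
\]
Let $h=2\lceil\log m\rceil$, and put $\tau(w)=\E\Tr(G_{w_1}\cdots G_{w_h})$ for $w\in\{1,\dots,J\}^h$. All covariances between entries are nonnegative, so Wick's formula gives $0\leq\tau(w)\leq\E\Tr G^h$. Moreover, $\sum_w\tau(w)=J^{h/2}\E\Tr G^h$. Hence
\[
\E\Tr\Big(\sum_jG_j\otimes G_j'\Big)^h=\sum_w\tau(w)^2\leq J^{h/2}\big(m\,\E\|G\|^h\big)^2.
\]
Taking the $h$-th root and using the tail bound, we get $\E\|\sum_jG_j\otimes G_j'\|\lesssim\sqrt J$. Finally, $\p(\max_j\|G_j\|>6)\leq2me^{-4m}<1/2$, and Markov's inequality provides a realization with both properties.
\end{proof}

\step{Step 5: the approximation term.} We show that
\begin{equation}
\label{eq:lower2}
\risk\gtrsim1\wedge\sqrt{m\rho/n}\wedge\sqrt K\eps.
\end{equation}
By \eqref{eq:lower1}, we may assume that $K\leq m$, $m\geq5$ and $\eps>0$. For $B\in\R^{\rho\times m}$ with entries $\pm\rho^{-1/2}$, consider the unit vector $v_B=(I_m\otimes B)v=\vecc(B)/\sqrt m$. At least half of these matrices satisfy $\|B\|\leq C_1$, where $C_1\geq1$ is an absolute constant \citep[Theorem 4.4.5]{vershynin18}. For fixed $B'$, Hoeffding's inequality shows that the fraction of $B$ with $|v_B^\top v_{B'}|>1/2$ is at most $2e^{-m\rho/8}$. So a maximal family with $\|B\|\leq C_1$ and pairwise $|v_B^\top v_{B'}|\leq1/2$ has at least $e^{m\rho/8}/4\geq e^{m\rho/16}\geq4$ members. The matrices $v_Bv_B^\top$ satisfy \eqref{eq:packing}.

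Let $\Sigma_B=(I_{m\rho}+\beta v_Bv_B^\top)/2$. For $K\geq2$, use Lemma \ref{lem:expander} with $J=\lfloor K/2\rfloor$ and define
\[
S_B=\frac1{4J}\sum_{j=1}^J\sum_\pm\big(I_m\pm\sqrt\beta A_j\big)\otimes\big(I_\rho\pm\sqrt\beta BA_jB^\top\big)=\frac12\Big(I_{m\rho}+\frac\beta J\sum_{j=1}^JA_j\otimes BA_jB^\top\Big).
\]
If $\beta\leq(6C_1^2)^{-2}$, all the factors are positive semidefinite, so $S_B$ has the form \eqref{eq:model}. Conjugating the bound of the lemma by $I_m\otimes B$ gives $\|\Sigma_B-S_B\|\lesssim\beta/\sqrt K$. For $K=1$, the same holds with $S_B=I_{m\rho}/2$. Hence Step 2 applies when $\beta$ is a small absolute multiple of the right-hand side of \eqref{eq:lower2}. This proves \eqref{eq:lower2}. Together, \eqref{eq:lower1} and \eqref{eq:lower2} give $\risk\gtrsim\varphi$. \qed

\section{Proof of Theorem \ref{th:hard}}
\label{app:hard}

The reduction uses Gaussian cloning and random rotations, as in \citet{brennan18}. Suppose that such an estimate exists. Consider tensor PCA with $k=a+b$ and signal strength $\lambda=N^{k/4-\xi/4}$. Then $\lambda^2/n=N^{-\xi/2}\sqrt{d/n}\geq8\beta$ for large $N$. Reshape the input into an $n\times d$ matrix $T$. Under the alternative, $T=\lambda uv^\top+Z$ with $u=z^{\otimes b}$ and $v=z^{\otimes a}$.

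Draw a standard Gaussian matrix $Z'$ and form $T_\pm=(T\pm Z')/\sqrt2$. These matrices have independent standard Gaussian noise and, under the alternative, signal strength $\lambda/\sqrt2$. For each of them, independently draw a Haar orthogonal $Q\in\R^{n\times n}$, a variable $\chi$ distributed as the norm of an $\N(0,I_n)$ vector, and a standard Gaussian matrix $Z''$. Set
\[
Y_\pm=\tau QT_\pm+\sqrt{1-\tau^2}\,Z'',\qquad\tau=1\wedge\frac{\chi\sqrt{2\beta}}\lambda.
\]
The noise in $Y_\pm$ is standard Gaussian and independent of $(Q,\chi,z)$. Under the null, the rows of $Y_\pm/\sqrt2$ thus form two independent samples from $\N(0,I_d/2)$. Under the alternative, the signal equals $\sqrt\beta(\chi Qu)v^\top$ unless $\chi>2\sqrt n$, which has probability at most $e^{-n/2}$. Given $z$, the vector $\chi Qu$ is standard Gaussian. So, up to $o(1)$ in total variation, we obtain two independent samples from $\N(0,\Sigma_z)$.

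Run the estimate on the first sample, and let $\widehat v$ be a unit top eigenvector of its symmetric part. Reject the null if the mean of $(\widehat v^\top\bX_i)^2$ over the second sample exceeds $1/2+\beta/8$. Given $\widehat v$, this statistic has variance at most $2/n$, which is $o(\beta^2)$ because $a\geq2$ and $\xi<1$. Its expectation under the null is $1/2$. Under the alternative, if the estimate has error at most $\beta/8$, its expectation is
\[
\widehat v^\top\Sigma_z\widehat v\geq v^\top\Sigma_zv-\beta/4=1/2+\beta/4.
\]
By Chebyshev's inequality, the error probabilities sum to at most $1/5+o(1)$. This contradicts Conjecture \ref{conj}. \qed

\section{Proof of Theorem \ref{th:fast}}
\label{app:fast}

Write $\Sigma_1=\Tr_1(\Sigma)$. If $G\in\R^{p\times p}$ has centered uncorrelated entries of unit variance, then $\E\Tr(G^\top AGA')=\Tr(A)\Tr(A')$. Expanding $\Sigma$ into Kronecker products, we find
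\begin{equation}
\label{eq:second_moment}
\E\|G\otimes B\|_\Sigma^2=\Tr(B^\top\Sigma_1B\Sigma_1)\leq\sigma^2\rho^2\|B\|_\Fr^2.
\end{equation}

\step{Step 1: the first half of the sample.} Apply Lemma \ref{lem:pac} to $W(A,B)=A\otimes B$ on the Frobenius unit balls, with $\alpha=\rho^2$. For independent standard Gaussian $G$ and $G'$, we have $\E\|G\otimes G'\|_\Sigma^2=\Tr(\Sigma)^2\leq\sigma^2\rho^4$. Cross terms vanish, so \eqref{eq:second_moment} and its analogue for the other factor bound the required second moment by $4\sigma^2$. With probability at least $1-e^{-\rho-2}$,
\[
\|\ro(\widehat\Sigma'-\Sigma)\|\lesssim\omega\sigma\psi(\rho^2/n).
\]
This is the main lemma of \citet{puchkin24} in our parametrization. For large $C_0$, the left-hand side is at most $\varkappa/4$.

Let $R=\ro(\Sigma)$, and let $P$ and $Q$ hold its $K$ left and right singular vectors. By Weyl's inequality, the $(K+1)$-st singular value of $\ro(\widehat\Sigma')$ is at most $\varkappa/4$. Hence $\|(I-\widehat P\widehat P^\top)R\|\leq\varkappa/2$, and so $\|(I-\widehat P\widehat P^\top)P\|\leq1/2$. All singular values of $\widehat P^\top P$, and likewise of $Q^\top\widehat Q$, are therefore at least $1/2$. Define
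\[
F=P(\widehat P^\top P)^{-1},\qquad H=(Q^\top\widehat Q)^{-1}Q^\top,\qquad R_0=\widehat P^\top R\widehat Q.
\]
Then $\|F\|,\|H\|\leq2$ and $\|R_0^{-1}\|\leq4/\varkappa$. Also $R=FR_0H$, $R\widehat Q=FR_0$ and $\widehat P^\top R=R_0H$. From now on we condition on the first half.

\step{Step 2: noise along fixed directions.} Let $L\in\R^{q^2\times q^2}$ be a fixed matrix of rank at most $h$ with $\|L\|\leq1$. We claim that, for $x\geq1$, with probability at least $1-e^{-x}$,
\begin{equation}
\label{eq:tangent}
\big\|\ro^{-1}(\ro(\Xi)L)\big\|\lesssim\omega\sigma\psi\big((h\rho+x)/n\big).
\end{equation}
The left-hand side is the supremum of $\langle\Xi,W(u,v)\rangle$ over unit $u,v$, where $W(u,v)=\ro^{-1}(\ro(uv^\top)L^\top)$. Clearly $\|W(u,v)\|_\Sigma\leq\sigma$. Write $u=\sum_au_a\otimes f_a$ and $v=\sum_bv_b\otimes f_b$, where $(f_a)$ is the standard basis of $\R^q$. Then
\[
W(u,v)=\sum_{a,b}u_av_b^\top\otimes L_{ab},\qquad\vecc(L_{ab})=L\vecc(f_af_b^\top),\qquad\sum_{a,b}\|L_{ab}\|_\Fr^2\leq h.
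\]
Let $g,g'$ be independent standard Gaussian vectors in $\R^{pq}$. We have $W(g,v)=\sum_ag_a\otimes L_a$ with $L_a=\sum_bv_b^\top\otimes L_{ab}$, and $\sum_a\|L_a\|_\Fr^2\leq h$ by the Cauchy--Schwarz inequality. Hence
\[
\E\|W(g,v)\|_\Sigma^2\leq\sigma\,\E\|\Sigma^{1/2}W(g,v)\|_\Fr^2=\sigma\sum_a\Tr(L_a^\top\Sigma_1L_a)\leq\sigma^2\rho h.
\]
The same bound holds for $W(u,g')$, while \eqref{eq:second_moment} gives $\E\|W(g,g')\|_\Sigma^2\leq\sigma^2\rho^2h$. Lemma \ref{lem:pac} with $\alpha=h\rho$ and $B=2\sigma$ proves \eqref{eq:tangent}. By symmetry, the analogous bound holds for multiplication on the left.

\step{Step 3: the second half of the sample.} Put $Z=\ro(\widehat\Sigma''-\Sigma)$ and $Z_0=\widehat P^\top Z\widehat Q$. For a matrix $A$ with $K$ columns and $p^2$ or $q^2$ rows, let $|A|$ be the supremum, over unit $y\in\R^K$, of the operator norm of $Ay$ reshaped into a square matrix. Then
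\[
|A|\leq\|A\|,\qquad|AB|\leq|A|\,\|B\|\ \text{ for }B\in\R^{K\times K},\qquad\|\ro^{-1}(AA'^\top)\|\leq K|A|\,|A'|.
\]
Let $\eta=C\omega\sigma\sqrt{\rho/n}$ with a large absolute constant $C$. Each of the five inequalities
\[
\|\ro^{-1}(Z\widehat QH)\|\leq\sqrt K\eta,\quad\|\ro^{-1}(F\widehat P^\top Z)\|\leq\sqrt K\eta,\quad|Z\widehat Q|\leq\eta,\quad|Z^\top\widehat P|\leq\eta,\quad\|Z_0\|\leq\eta
\]
fails with probability at most $e^{-\rho-2}$. The first two follow from \eqref{eq:tangent} with $h=K$. For the third, use \eqref{eq:tangent} with $L=\widehat Qy\vecc(f_1f_1^\top)^\top$ and $h=1$, and take a union bound over a $1/2$-net of at most $5^K\leq5^\rho$ unit vectors $y$. The fourth is symmetric. The fifth follows from Lemma \ref{lem:pac} applied to $W(y,z)=\ro^{-1}(\widehat Pyz^\top\widehat Q^\top)$ with $\alpha=K$ and $B=2\sigma$. Including Step 1, the total failure probability is at most $6e^{-\rho-2}\leq e^{-\rho}$.

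\step{Step 4: final bound.} Let $Y_0=\widehat P^\top Y\widehat Q=R_0+Z_0$. For large $C_0$ we have $\eta\leq\varkappa/8$, so $\|Y_0^{-1}\|\leq8/\varkappa$. Put $D_1=Z\widehat Q-FZ_0$ and $D_2=\widehat P^\top Z-Z_0H$, so that $|D_1|,|D_2^\top|\leq3\eta$. Since $Y\widehat Q=FY_0+D_1$ and $\widehat P^\top Y=Y_0H+D_2$, definition \eqref{eq:fast} yields
\[
\ro(\check\Sigma-\Sigma)=Z\widehat QH+F\widehat P^\top Z-FZ_0H+D_1Y_0^{-1}D_2.
\]
The third term has Frobenius norm at most $4\sqrt K\eta$. Using $\varkappa\gtrsim\omega\sigma\rho/\sqrt n$ and $K\leq\rho$, we conclude that
\[
\|\check\Sigma-\Sigma\|\leq6\sqrt K\eta+\frac{72K\eta^2}\varkappa\lesssim\omega\sigma\left(\sqrt{\frac{K\rho}n}+\frac K{\sqrt n}\right)\lesssim\omega\sigma\sqrt{\frac{K\rho}n}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{th:higher}}
\label{app:higher}

The deterministic part is the classical argument that bounds the completely bounded norm of a finite-rank map \citep[see][]{effros00}. The matrix $M=\overline\Sigma-\Sigma$ lies in $E_1\otimes\dots\otimes E_\ell$ for some subspaces of dimension at most $2K$. By Auerbach's lemma and the Hahn--Banach theorem, each $E_i$ has a basis $(A_{i,j})_j$ of unit operator norm whose coordinate functionals extend to functionals of norm one on $\R^{p_i\times p_i}$. Each such functional is a convex combination of maps $A\mapsto x^\top Ay$ with unit $x,y$. Expand
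\[
M=\sum_{j_1,\dots,j_{\ell-1}}A_{1,j_1}\otimes\dots\otimes A_{\ell-1,j_{\ell-1}}\otimes B_{j_1,\dots,j_{\ell-1}}.
\]
Every $B_{j_1,\dots,j_{\ell-1}}$ is obtained by applying coordinate functionals to the first $\ell-1$ modes of $M$, so its norm is at most $\|M\|_\otimes$. By the definition of $\overline\Sigma$,
\[
\|M\|\leq(2K)^{\ell-1}\|M\|_\otimes\leq2(2K)^{\ell-1}\|\Xi\|_\otimes.
\]

Now apply Lemma \ref{lem:pac} to $W=(x_1\otimes\dots\otimes x_\ell)(y_1\otimes\dots\otimes y_\ell)^\top$ with $\alpha=\rho$ and $\kappa=2\ell\rho$. Let $\widetilde x$ be the product of the perturbed vectors $x_i$, and let $x_{A^c}=\bigotimes_{i\notin A}x_i$. Then
\[
\E\,\widetilde x^\top\Sigma\widetilde x=\sum_A\rho^{-|A|}\,x_{A^c}^\top\Tr_A(\Sigma)\,x_{A^c}\leq2^\ell\sigma.
\]
So we may take $B=2^\ell\sigma$, and $\|\Xi\|_\otimes\lesssim4^\ell\ell\,\omega\sigma\sqrt{\rho/n}$ with probability at least $1-e^{-\rho}$. \qed

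\end{document}
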